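\documentclass[letterpaper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\rsys}{\rho_{\mathrm{sys}}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Systolic ratio and rotation of closed Reeb orbits in dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in dimension at least five, bounds on the mean Conley--Zehnder indices of all closed Reeb orbits do not imply a systolic inequality. In each odd dimension $\geq 5$ we construct a closed contact manifold with contact forms whose systolic ratio tends to infinity, while the normalized mean rotation numbers of all closed orbits tend uniformly to zero. In each odd dimension $\geq 7$ we obtain examples in which these numbers tend uniformly to a positive constant and every closed orbit has positive index. The construction is explicit and uses no plugs.
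\end{abstract}

\section{Introduction}

\subsection{Large systolic ratio with almost no rotation}

Let $\alpha$ be a contact form on a closed manifold $Y$ of dimension $2n-1$. We write a closed orbit of its Reeb flow as $(\gamma,T)$, where the period $T>0$ need not be minimal. If closed orbits exist, we denote the least of their periods by $T_{\min}(\alpha)$, and the \emph{systolic ratio} of $\alpha$ is
\[
\rsys(\alpha):=\frac{T_{\min}(\alpha)^n}{\mathrm{vol}(Y,\alpha\wedge d\alpha^{n-1})}.
\]
This quantity was brought from Riemannian to contact geometry by \'Alvarez Paiva and Balacheff \cite{apb14}. Zoll contact forms are local maximizers of it \cite{abhs18a,ab23}, but it is unbounded on the contact forms defining any given contact structure. This was proved by Abbondandolo, Bramham, Hryniewicz and Salom\~ao in dimension three \cite{abhs18a,abhs19} and by Sa\u{g}lam in all dimensions \cite{sag21}. Geiges, Hedicke and Sa\u{g}lam \cite{ghs26} showed that Bott integrability does not restore a bound in dimension three.

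All these proofs remove volume by inserting plugs, inside which small disks turn rapidly in the negative direction. By contrast, two classical families in which such turning cannot occur satisfy a systolic inequality: the boundaries of convex bodies in $\C^n$ \cite{amo08}, and the geodesic flows of metrics without conjugate points, to which Gromov's inequality \cite{gro83} applies. This raises the problem of whether a large systolic ratio is always paid for by fast rotation.

To state the problem precisely, call a homotopy class of trivializations of the top complex exterior power of a symplectic vector bundle a \emph{framing}. If $\ker\alpha$ is framed, each closed orbit has a Conley--Zehnder index $\mu(\gamma,T)$ and a mean index $\hat\mu(\gamma,T)$, see Section \ref{secindex}. Following \cite{abhs18b}, we consider the mean rotation number $\rot(\gamma):=\hat\mu(\gamma,T)/2T$ and the scale invariant quantities
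\[
s(\alpha):=T_{\min}(\alpha)\inf_\gamma \rot(\gamma),\qquad
S(\alpha):=T_{\min}(\alpha)\sup_\gamma \rot(\gamma),
\]
where $\gamma$ runs over all closed orbits, contractible or not. The examples on $S^3$ in \cite{abhs18b} have systolic ratio close to an integer $k$ and $s(\alpha)$ close to $2-(k-1)^2$. It is asked there whether, on the tight three-sphere, $\rsys(\alpha)\to+\infty$ forces $s(\alpha)\to-\infty$. We know of no published example, on any contact manifold, in which the systolic ratio is unbounded and $s$ stays bounded from below. Our first result shows that from dimension five on, even an arbitrarily small two-sided bound gives no systolic inequality.

\begin{thm}\label{thmA}
For every $n\geq 3$ there is a closed framed contact manifold $(Y,\xi)$ of dimension $2n-1$ with the following property. For every $\epsilon>0$, the structure $\xi$ is defined by a contact form $\alpha$ which has no contractible closed Reeb orbits and satisfies
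\[
\rsys(\alpha)>\frac1\epsilon,\qquad -\epsilon<s(\alpha)\leq S(\alpha)<\epsilon.
\]
\end{thm}

For $n=3$ the examples are energy levels of the Hamiltonians
\[
H_N=N^8\,\frac{|p_1\tau+p_2|^2}{\mathrm{Im}\,\tau}+N^{-10}E(\tau),\qquad N\to+\infty,
\]
on a bundle with fiber $T^*\T^2$ over a modular curve. Here $\tau$ is the coordinate on the upper half plane, $(p_1,p_2)$ are the momenta on the torus, and $E$ is the real analytic Eisenstein series with exponent $5/3$. The first term is the kinetic energy of a tiny flat torus with modulus $\tau$, and this makes the volume small. A tiny torus has many short closed geodesics. However, the length of each of them is a function of $\tau$ without critical points, so the corresponding orbits drift in the base and fail to close up. Away from the cusps the drift is approximately along horocycles, and it produces only a bounded rate of rotation.

Horocycle flows on this torus bundle, the space of affine lattices, are familiar from homogeneous dynamics, see Elkies and McMullen \cite{em04}. We use no results from that theory.

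\subsection{Positive rotation and lower bounds on the index}

A contact form on the standard sphere $S^{2n-1}$ is dynamically convex if all its closed orbits have index at least $n+1$. On other manifolds the condition is often imposed only on contractible orbits. The forms of Theorem \ref{thmA} then satisfy it vacuously. Zhang and Zhu \cite{zz26} ask whether this version of dynamical convexity bounds the systolic ratio of domains in $T^*\T^2$, and they mention the possibility of constraining the non-contractible orbits as well. Our second result gives examples in which all orbits have positive index and almost the same positive rotation number.

\begin{thm}\label{thmB}
For every $n\geq 4$ there is a closed framed contact manifold $(\widehat Y,\hat\xi)$ of dimension $2n-1$ with the following property. For every $\epsilon>0$, the structure $\hat\xi$ is defined by a contact form $\alpha$ such that
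\[
\rsys(\alpha)>\frac1\epsilon,\qquad n-3-\epsilon<s(\alpha)\leq S(\alpha)<n-3+\epsilon,
\]
and $\mu(\gamma,T)\geq n-2$ for every closed Reeb orbit $(\gamma,T)$.
\end{thm}

The manifold $\widehat Y$ is the boundary at infinity of $M\times\C^{n-3}$, where $M$ is the six-dimensional bundle mentioned above. Stabilizations of this kind are standard, and their systolic ratios are also studied in \cite{fz26}.

The bound $n-2$ is the natural one on $\widehat Y$. The symplectic homology of $M\times\C^{n-3}$ vanishes \cite{oan06}, and the top non-zero rational cohomology of $M$ is in degree three. By \cite{bo13}, the positive equivariant symplectic homology of the contractible class therefore starts in degree $n-2$. So the forms of Theorem \ref{thmB} are dynamically convex in the homological sense introduced by Abreu and Macarini \cite{am17}. This remark is not used in the proofs.

Our method has a definite limitation. It needs a torus bundle with infinite monodromy, so $Y$ and $\widehat Y$ have infinite fundamental group. The theorems settle the problem for general contact manifolds of dimension at least five, but they say nothing about the standard spheres or about dimension three. In particular, we cannot answer the following questions.
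\begin{enumerate}[(i)]
\item Is the systolic ratio bounded on dynamically convex contact forms on the standard $S^5$ or $S^7$?
\item Can the five-manifold in Theorem \ref{thmA} be replaced by a simply connected one, if contractible orbits are allowed?
\item On a closed framed contact three-manifold, do bounds on $|s(\alpha)|$ and $|S(\alpha)|$ imply a bound on $\rsys(\alpha)$?
\end{enumerate}

Section \ref{secham} contains the facts on the mean index that we need, the construction of $M$ and $H_N$, and all the estimates. In Section \ref{seccontact} we pass from Hamiltonian flows to Reeb flows and prove the two theorems.

\section{A family of Hamiltonians over a modular curve}\label{secham}

If $\omega=d\lambda$ is symplectic, we define the Liouville vector field $Z$ and the Hamiltonian vector field $X_H$ by $\imath_Z\omega=\lambda$ and $\imath_{X_H}\omega=-dH$. Thus
\begin{equation}\label{action}
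\lambda(X_H)=dH(Z).
\end{equation}
The letter $C$ denotes positive constants which do not depend on the parameter $N$ and may change from line to line.

\subsection{Conley--Zehnder index and mean index}\label{secindex}

Salamon and Zehnder \cite[Theorem 3.1]{sz92} construct continuous maps $\varrho:\Sp(2d)\to S^1$ which are invariant under conjugation and multiplicative under direct sums. These maps agree with the complex determinant on $\mathrm U(d)$ and take the values $\pm1$ on matrices without eigenvalues on the unit circle. Let $\Phi:[0,T]\to\Sp(2d)$ be a path starting at the identity, and write $\varrho(\Phi(t))=e^{i\theta(t)}$ with $\theta$ continuous. The \emph{mean index} of $\Phi$ is
\[
\hat\mu(\Phi):=\frac{\theta(T)-\theta(0)}{\pi}.
\]
For $d=1$, the number $\pi\hat\mu(\Phi)$ is the asymptotic angle per period swept by any non-zero vector when $\Phi$ is iterated.

We denote by $\mu(\Phi)$ the Conley--Zehnder index, extended to degenerate paths as the largest lower semicontinuous function. We shall use the following standard facts, see \cite{sz92} and \cite[Section 4]{gg20}. Both $\mu$ and $\hat\mu$ are additive under direct sums, and
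\begin{equation}\label{mumuhat}
|\mu(\Phi)-\hat\mu(\Phi)|\leq d.
\end{equation}
The constant path has $\mu=-d$. The flow of a non-degenerate quadratic Hamiltonian of Morse index $j$, over a sufficiently short time, has $\mu=d-j$. Multiplying $\Phi$ by a unitary loop whose determinant has degree $k$ adds $2k$ to both indices.

A framing of a symplectic vector bundle over a circle determines a symplectic trivialization up to homotopy. Hence the indices are defined for linear symplectic flows on framed bundles over closed orbits. If $I$ is an oriented isotropic subbundle of a framed bundle $B$, then the splitting $B\cong(I\otimes\C)\oplus(I^\omega/I)$ induces a framing of $I^\omega/I$.

\begin{lem}\label{reduction}
Suppose that a linear symplectic flow on $B$ over a closed orbit preserves $I$. Then this flow and the induced flow on $I^\omega/I$ have the same mean index.
\end{lem}

\begin{proof}
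Choose a trivialization adapted to a splitting $B=I\oplus(I^\omega/I)\oplus I^*$ and to the framings. The flow becomes a block upper triangular path $\Phi(t)$ with diagonal blocks $A(t)$, $\Psi(t)$, $A(t)^{-T}$, where $\Psi$ is the induced flow. Conjugating by $\mathrm{diag}(r,1,r^{-1})$ and letting $r\to0$, we obtain
\[
\varrho(\Phi(t))=\varrho\bigl(A(t)\oplus A(t)^{-T}\bigr)\,\varrho(\Psi(t)).
\]
We have $\varrho(A\oplus A^{-T})=\pm1$ when $A$ has no eigenvalue on the unit circle, and hence for every invertible $A$ by density. So the first factor is constant in $t$.
\end{proof}

\subsection{Flat tori and the Eisenstein series}

Let $\HH=\{\tau=x+iy\mid y>0\}$ carry the hyperbolic metric, with area form $dA$, complex structure $J$ and Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. Norms and derivatives on $\HH$ refer to this metric. For a row vector $p=(p_1,p_2)\in\R^2$ set
\begin{equation}\label{defK}
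K(\tau,p):=\frac{|p_1\tau+p_2|^2}{y}=\frac{(p_1x+p_2)^2}{y}+p_1^2\,y.
\end{equation}
This is a positive quadratic form in $p$ of determinant one, and
\[
K(A\tau,p)=K(\tau,pA)\qquad\forall A\in\SL_2(\R).
\]
In particular, for $p\neq0$ the function $K=K(\cdot,p)$ is obtained from $1/y$ by an isometry of $\HH$. A computation with $1/y$ shows that for every $r\in\R$
\begin{equation}\label{derK}
|\nabla K^r|=|r|K^r,\qquad \nabla^2K^r \text{ has the eigenvalues } r^2K^r \text{ and } rK^r.
\end{equation}

Fix $\kappa:=5/3$ and consider the Eisenstein series
\[
E(\tau):=\sum_v K(\tau,v)^{-\kappa},
\]
where $v$ runs over the primitive vectors of $\Z^2$ up to sign.

\begin{lem}\label{eis}
The function $E$ is smooth and invariant under $\SL_2(\Z)$ and under $x\mapsto -x$. It satisfies $E\geq y^\kappa$, $E\geq1/2$ and
\begin{equation}\label{derE}
\Delta E=\tfrac{10}{9}E,\qquad |\nabla E|\leq\kappa E,\qquad |\nabla^2E|\leq\kappa^2E.
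\end{equation}
Moreover, there is $y_0>1$ such that
\begin{equation}\label{cusp}
E\leq 2y^\kappa\quad\text{and}\quad y\,\partial_yE\geq E\qquad\text{for } y\geq y_0.
\end{equation}
\end{lem}

\begin{proof}
The series converges locally uniformly because $\kappa>1$, and its symmetries are clear. By \eqref{derK} it can be differentiated twice term by term, which gives \eqref{derE}. Smoothness follows from elliptic regularity. The vector $v=(0,1)$ contributes $y^\kappa$. Since every $\SL_2(\Z)$-orbit contains a point with $y\geq\sqrt3/2$, we get $E\geq1/2$.

Let $E'=E-y^\kappa$. Comparing the sum over $v_2$ with an integral, we find for $y\geq1$
\[
E'\leq\sum_{v_1\geq1}\sum_{v_2\in\Z}\frac{y^\kappa}{\bigl((v_1x+v_2)^2+v_1^2y^2\bigr)^\kappa}
\leq C\sum_{v_1\geq1}y^\kappa(v_1y)^{1-2\kappa}\leq C.
\]
Also $|\nabla E'|\leq\kappa E'$ by \eqref{derK}. Therefore $E=y^\kappa+O(1)$ and $y\,\partial_yE=\kappa y^\kappa+O(1)$, and \eqref{cusp} follows.
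\end{proof}

\subsection{The Liouville manifold}

Let $\Gamma\subset\SL_2(\Z)$ be the principal congruence subgroup of level three. It is normal and acts freely on $\HH$, and $\Sigma:=\Gamma\backslash\HH$ is a sphere with four punctures. The $\SL_2(\Z)$-translates of $\{y\geq y_0\}$ project to four disjoint copies of $\R/3\Z\times[y_0,+\infty)$, which we call the \emph{cusps}. The closure $\Sigma_0$ of their complement is compact.

With $\T^2=\R^2/\Z^2$, the group $\SL_2(\Z)$ acts on $\HH\times\T^2\times\R^2$ by
\[
A\cdot(\tau,q,p):=(A\tau,Aq,pA^{-1}).
\]
This action preserves $K$, $E$ and the one-form
\[
\lambda:=\imath_{\nabla E}\,dA+p_1\,dq_1+p_2\,dq_2.
\]
These objects therefore descend to
\[
M:=\Gamma\backslash(\HH\times\T^2\times\R^2).
\]
When working in a cusp, we may and will assume that it is $\{y\geq y_0\}$. The two-form
\[
\omega=d\lambda=\Delta E\,dA+dp_1\wedge dq_1+dp_2\wedge dq_2
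\]
is symplectic, and its Liouville vector field is
\begin{equation}\label{liou}
Z=Z_\Sigma+p_1\partial_{p_1}+p_2\partial_{p_2},\qquad Z_\Sigma=\frac{\nabla E}{\Delta E},\qquad |Z_\Sigma|\leq\frac32,
\end{equation}
where the inequality follows from \eqref{derE}. In particular, $Z$ is complete.

Let $V\subset TM$ be the oriented isotropic subbundle spanned by $\partial_{q_1}$ and $\partial_{q_2}$. Then $V^\omega/V$ is the pull-back of $T\Sigma$. Since $\Sigma$ is open, it has a unit vector field $e$. After a homotopy we may assume that in each cusp the angle between $e$ and $\partial_x$ is an integer multiple of $2\pi x/3$. Then $|\nabla e|\leq Cy$ in the cusps, and hence
\begin{equation}\label{frame}
|\nabla e|\leq CE\qquad\text{on }\Sigma.
\end{equation}
We frame $TM$ so that the induced framing of $V^\omega/V$ is the one given by $e$.

\subsection{Estimates for the Hamiltonians}

For a real number $N\geq1$, consider the proper function
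\[
H_N:=N^8K+N^{-10}E:M\to(0,+\infty).
\]

\begin{prop}\label{main}
For all sufficiently large $N$, the function $H=H_N$ has the following properties.
\begin{enumerate}[(i)]
\item $\frac12H-\frac14\leq dH(Z)\leq\frac72H$ on $M$.
\item The integral of $\omega^3$ over $\{H\leq1\}$ is at most $CN^{-4}$.
\item Every closed orbit of $X_H$ in $\{H=1\}$ has period at least $1/(4N)$, and one of them has period at most $1/N$.
\item No closed orbit of $X_H$ in $\{H=1\}$ is contractible in $M$.
\item Every closed orbit of $X_H$ in $\{H\leq1\}$ of period $t$, possibly constant, satisfies $|\hat\mu|\leq Ct$.
\end{enumerate}
\end{prop}

Here is the idea of the proof. The momentum $p$ is conserved, and $\tau$ moves with bounded speed along a level curve of $H(\cdot,p)$. So a short closed orbit must stay in one fiber, over a critical point of $H(\cdot,p)$. Since $|\nabla K|=K$, the term $N^{-10}E$ can balance the gradient of $N^8K$ only deep in a cusp. There the balance forces the orbit to wind around the long direction of the torus.

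The exponent $\kappa$ has to lie between $3/2$ and $2$. The lower bound makes $|Z_\Sigma|<2$, which gives (i). The upper bound makes the area of the cusps grow slowly enough for the volume to be small compared with the periods.

\begin{proof}
\textsc{The Liouville derivative.} By \eqref{liou},
\[
dH(Z)=N^8\bigl(2K+dK(Z_\Sigma)\bigr)+N^{-10}\frac{|\nabla E|^2}{\Delta E}.
\]
By \eqref{derK} and \eqref{liou}, the first summand lies between $\frac12N^8K$ and $\frac72N^8K$. By \eqref{derE}, the second lies between $0$ and $\frac52N^{-10}E$. This gives the upper bound in (i).

In the cusps we have $|\nabla E|\geq E$ by \eqref{cusp}. So the second summand is at least $\frac9{10}N^{-10}E$, and $dH(Z)\geq H/2$ there. Over $\Sigma_0$ we have $N^{-10}E\leq1/2$ for large $N$, and hence $dH(Z)\geq\frac12N^8K\geq\frac12H-\frac14$. This proves (i).

\medskip\noindent
\textsc{The volume.} On $\{H\leq1\}$ we have $E\leq N^{10}$, which in the cusps implies $y\leq N^6$. By \eqref{derE} and \eqref{cusp},
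\[
\int_{\{E\leq N^{10}\}}\Delta E\,dA\leq C+C\int_{y_0}^{N^6}y^{\kappa-2}\,dy\leq CN^4.
\]
For each $\tau$, the ellipse $\{p\mid N^8K(\tau,p)\leq1\}$ has area $\pi N^{-8}$, and $\T^2$ has area one. This proves (ii).

\medskip\noindent
\textsc{The equations of motion.} Lift an orbit of $X_H$ to $\HH\times\T^2\times\R^2$. Then $p$ is constant. Writing $W:=H(\cdot,p):\HH\to\R$, we have
\begin{equation}\label{eqs}
\dot\tau=X(\tau),\quad\text{where } X:=\frac{J\nabla W}{\Delta E},\qquad\qquad \dot q=N^8\,\partial_pK(\tau,p).
\end{equation}
From \eqref{derK} and \eqref{derE} we get $|\nabla W|\leq\kappa W$ and $|\nabla^2W|\leq\kappa^2W$. Hence on $\{W\leq1\}$
\begin{equation}\label{speed}
|X|\leq\frac{3}{2E}\leq3,\qquad |\nabla X|\leq\frac{2\kappa^2}{\Delta E}=\frac5E\leq10.
\end{equation}

\medskip\noindent
\textsc{Lower bound for the periods.} Consider a closed orbit in $\{H=1\}$ of period $t$. We distinguish three cases according to its projection to $\Sigma$.

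Suppose first that the projection is not contractible. If it stays in a cusp, then $x$ changes by at least $3$, while $|\dot x|\leq y|X|\leq3y/2E\leq3/2$. So $t\geq2$. Otherwise the projection meets $\Sigma_0$. Its length is then at least $2r_0$, where $r_0>0$ is the minimum of the injectivity radius on $\Sigma_0$, and $t\geq2r_0/3$ by \eqref{speed}.

Suppose next that the projection is contractible and not constant. Its lift is a non-constant periodic orbit of $X$ and traces a simple closed curve in $\HH$. By the Gauss--Bonnet formula, the total absolute geodesic curvature of this curve is at least $2\pi$. This total curvature is at most the time integral of $|\nabla_XX|/|X|\leq10$, so $t\geq\pi/5$. In both cases considered so far, $t\geq1/(4N)$ for large $N$.

Suppose finally that $\tau$ is constant. Then $\nabla W(\tau)=0$, so
\[
N^8K=N^8|\nabla K|=N^{-10}|\nabla E|\leq\tfrac53N^{-10}E.
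\]
Since $H=1$, it follows that $E(\tau)\geq\frac38N^{10}$. For large $N$ the point $\tau$ therefore lies in a cusp, and \eqref{cusp} gives
\[
y\geq(3/16)^{3/5}N^6\geq N^6/4.
\]
In the cusp we have $\partial_yE>0$. So $\partial_yW=0$ implies
\[
\partial_yK=p_1^2-\frac{(p_1x+p_2)^2}{y^2}<0,
\]
and in particular $p_1x+p_2\neq0$. By \eqref{defK} and \eqref{eqs}, the velocity $\dot q_2=2N^8(p_1x+p_2)/y$ is a non-zero constant, and
\[
|\dot q_2|\leq2N^8\sqrt{K/y}\leq\frac{2N^4}{\sqrt y}\leq4N.
\]
Over one period $q_2$ changes by a non-zero integer, so $t\geq1/(4N)$.

\medskip\noindent
\textsc{A closed orbit of period at most $1/N$.} For large $N$, the intermediate value theorem gives $y\geq y_0$ such that $E+y\,\partial_yE=N^{10}$ at $\tau=iy$. Then $y\leq N^6$. The number $k:=N^{-10}y\,\partial_yE(iy)$ is at least $1/2$ by \eqref{cusp}. Choose $p=(0,p_2)$ with $p_2>0$ and $N^8p_2^2/y=k$.

At $(iy,p)$ we have $H=1$ and $y\,\partial_yW=-k+k=0$. We also have $\partial_xW=0$, because $W$ is even in $x$. So $\tau$ is constant along the orbit, and
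\[
\dot q_1=0,\qquad \dot q_2=2N^4\sqrt{k/y}\geq N.
\]
This orbit is closed with period at most $1/N$, which completes the proof of (iii).

\medskip\noindent
\textsc{Homotopy classes.} A closed orbit which is contractible in $M$ lifts to a closed curve in the universal cover $\HH\times\R^2\times\R^2$. If $p\neq0$, this is impossible, because
\[
\frac{d}{dt}(p_1q_1+p_2q_2)=2N^8K>0.
\]
If $p=0$ and $H=1$, then $E=N^{10}$ along the orbit, so the lift stays in one translate of $\{y\geq y_0\}$. There $\partial_yW>0$, so $\dot x$ never vanishes by \eqref{eqs}. Again the lift is not closed. This proves (iv).

\medskip\noindent
\textsc{The mean index.} Since $H$ does not depend on $q$, its linearized flow preserves $V$. The induced flow on $V^\omega/V$ is the linearized flow of $X$. By Lemma \ref{reduction}, it is enough to estimate the mean index of the latter with respect to $e$.

A non-zero solution $\zeta$ of the linearized equation satisfies $D\zeta/dt=\nabla_\zeta X$. So the angle between $\zeta$ and $e$ changes at a rate of at most $|\nabla X|+|\nabla e|\,|X|$. By \eqref{frame} and \eqref{speed}, this is bounded on $\{H\leq1\}$ independently of $N$. Statement (v) follows.
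\end{proof}

\section{From Hamiltonians to contact forms}\label{seccontact}

\subsection{Energy levels and the boundary at infinity}\label{seclevels}

Let $(P,\lambda)$ be an exact symplectic manifold of dimension $2n$ with a framed tangent bundle and a complete Liouville vector field $Z$. Call a smooth proper function $H:P\to[0,+\infty)$ \emph{admissible} if $dH(Z)\geq H/4$ on $\{H\geq1\}$. In this case $\lambda$ restricts to a contact form $\alpha_H$ on $\{H=1\}$. The bundle $\ker\alpha_H$ is isomorphic to $I^\omega/I$ with $I=\R X_H$, and so it inherits a framing.

\begin{lem}\label{levels}
For admissible functions $H$ on $P$ the following hold.
\begin{enumerate}[(i)]
\item The framed contact manifold $(\{H=1\},\ker\alpha_H)$ does not depend on $H$, up to isomorphism.
\item The contact volume of $\alpha_H$ is the integral of $\omega^n$ over $\{H\leq1\}$.
\item Closed Reeb orbits of $\alpha_H$ are reparametrizations of closed orbits of $X_H$ in $\{H=1\}$, and conversely. The Reeb period is the integral of $dH(Z)$ over the Hamiltonian orbit, and the two mean indices coincide.
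\end{enumerate}
\end{lem}

\begin{proof}
A trajectory of $Z$ which is unbounded in forward time meets $\{H=1\}$ exactly once, transversally. The other trajectories do not meet it. So the flow of $Z$ identifies the levels of any two admissible functions. Since this flow is an isotopy which rescales $\lambda$, the identification preserves the contact structures and the framings. Statement (ii) is Stokes' theorem. Statement (iii) follows from \eqref{action} and from Lemma \ref{reduction} with $I=\R X_H$.
\end{proof}

We call the contact manifold in (i) the \emph{boundary at infinity} of $P$.

\subsection{Proof of Theorem \ref{thmA}}

Let $P:=M\times T^*\T^{n-3}$, with the product Liouville form. The second factor has coordinates $(q',p')$ and its constant framing. Set
\[
H:=H_N+N^2|p'|^2.
\]
The Liouville derivative of the second summand is twice that summand. So the inequalities in Proposition \ref{main} (i) also hold for $H$. Thus $H$ is admissible, and
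\begin{equation}\label{rate}
\tfrac14\leq dH(Z)\leq\tfrac72\qquad\text{on }\{H=1\}.
\end{equation}
By Lemma \ref{levels} (i), we may regard $\alpha_N:=\alpha_H$ as a contact form on the boundary at infinity $(Y,\xi)$ of $P$, which does not depend on $N$.

Consider a closed orbit of $X_H$ in $\{H=1\}$ with period $t$. If $p'\neq0$, then $q'$ moves along a straight line with non-zero speed $2N^2|p'|\leq2N$. In this case the orbit is not contractible and $t\geq1/(2N)$. If $p'=0$, the orbit lies in $\{H_N=1\}$, and Proposition \ref{main} (iii) and (iv) apply. Hence $\alpha_N$ has no contractible closed orbits, and \eqref{rate} gives
\begin{equation}\label{tmin}
\frac1{16N}\leq T_{\min}(\alpha_N)\leq\frac7{2N}.
\end{equation}
By Proposition \ref{main} (ii), the volume of $\alpha_N$ is at most $CN^{-4}N^{-(n-3)}$. Therefore
\[
\rsys(\alpha_N)\geq N/C.
\]

The linearized flow on the factor $T^*\T^{n-3}$ preserves the Lagrangian subbundle tangent to the torus. So its mean index vanishes by Lemma \ref{reduction}. Proposition \ref{main} (v) and \eqref{rate} now show that every closed Reeb orbit of $\alpha_N$ satisfies
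\begin{equation}\label{meanbound}
|\hat\mu(\gamma,T)|\leq CT.
\end{equation}
Together with \eqref{tmin}, this gives $|s(\alpha_N)|\leq C/N$ and $|S(\alpha_N)|\leq C/N$. Taking $N$ large proves Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}

Set $m:=n-3\geq1$. Let $(\widehat Y,\hat\xi)$ be the boundary at infinity of $M\times\C^m$, where $\C^m$ has its radial Liouville form and its constant framing. We fix a large $N$ and write $G:=\{H_N\leq1\}$. From now on $\alpha_N$ denotes the contact form on the five-manifold $\partial G$, which satisfies \eqref{tmin} and \eqref{meanbound}.

\medskip\noindent
\textsc{An almost homogeneous Hamiltonian on $M$.} Let $\phi^t$ be the flow of $Z$. Define $F:M\to[0,+\infty)$ by $F:=e^t$ on $\phi^t(\partial G)$ and $F:=0$ elsewhere. Then $\{F\leq1\}=G$. On $\{F>0\}$ the function $F$ is smooth and $dF(Z)=F$. Moreover, $\phi^t$ conjugates the flow of $X_F$ on each positive level to the Reeb flow of $\alpha_N$. Put $r:=1/N$ and $G':=\{F\leq r\}$.

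We claim that there is a Morse function $\psi$ on $G'$ which equals $F$ near $\partial G'$ and whose critical points have index at most three. Indeed, the critical set of $H_N$ is $\{p=0,\ dE=0\}$, and it lies over $\Sigma_0$. Since $\Delta E>0$, a small compactly supported perturbation turns $E$ into a Morse function without local maxima. The critical set then consists of non-degenerate two-tori of index $0$ or $1$. A further small perturbation splits these into critical points of index at most three. We move the resulting function to $G'$ by the Liouville flow. In a collar of $\partial G'$ both this function and $F$ increase along $Z$, so after adding a constant we can join it to $F$ without creating critical points. This proves the claim.

For $\nu\in(0,1)$, choose a smooth function $f:[r,+\infty)\to\R$ such that $0<f'\leq1$, $f'=\nu$ near $r$, and $f(u)=u$ for $u\geq2r$. Then $r\leq f\leq2r$ on $[r,2r]$. Define the smooth function
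\[
h:=\begin{cases} f(F)&\text{on }\{F\geq r\},\\ f(r)+\nu(\psi-r)&\text{on }G'.\end{cases}
\]
If $\nu$ is small enough, depending on $N$, then $h$ has the following properties:
\begin{enumerate}[(a)]
\item $h>0$, $\{h\leq1\}=G$, and $|h-dh(Z)|\leq3/N$ on $M$.
\item Every non-constant closed orbit of $X_h$ has period at least $1/(16N)$.
\item Every closed orbit of $X_h$ of period $t$, possibly constant, satisfies $|\hat\mu|\leq Ct$.
\item The linearized flow at a critical point of $h$, over any time $t\in(0,1]$, has Conley--Zehnder index at least $0$.
\end{enumerate}
Property (a) follows from the definition. On $\{F\geq r\}$ we have $X_h=f'(F)X_F$ with $0<f'\leq1$. So in this region (b) follows from \eqref{tmin}, and (c) follows from \eqref{meanbound} and Lemma \ref{reduction}.

On the compact invariant set $G'$ we have $X_h=\nu X_\psi$. The periods of the non-constant closed orbits of $X_\psi$ have a positive lower bound, and the mean indices of its closed orbits are bounded by a multiple of their periods. So (b) and (c) hold on $G'$ for small $\nu$. Finally, for small $\nu$ the index in (d) is $3-j$, where $j\leq3$ is the Morse index of the critical point.

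\medskip\noindent
\textsc{The contact form.} Put $a:=N^{-7/6}$ and define
\[
\widehat H(z,w):=h(z)+\frac{\pi|w|^2}{a},\qquad (z,w)\in M\times\C^m.
\]
The derivative of $\widehat H$ along the Liouville vector field is $\widehat H-(h-dh(Z))$. By (a), $\widehat H$ is admissible for large $N$, so it gives a contact form $\alpha$ defining $\hat\xi$. A closed orbit of $X_{\widehat H}$ in $\{\widehat H=1\}$ of period $t$ has Reeb period $T$ with
\begin{equation}\label{Tt}
|T/t-1|\leq3/N.
\end{equation}

The Hamiltonian flow is the product of the flow of $X_h$ with the rotation $w\mapsto e^{2\pi it/a}w$. If $w\neq0$, the period $t$ is a multiple of $a$. If $w=0$, the $M$-component is not constant, and (b) gives $t\geq1/(16N)>a$ for large $N$. The period $t=a$ occurs over the critical points of $h$. Hence
\begin{equation}\label{tmin2}
|T_{\min}(\alpha)/a-1|\leq3/N.
\end{equation}
The domain $\{\widehat H\leq1\}$ is contained in $G\times\{\pi|w|^2\leq a\}$. By Proposition \ref{main} (ii), the volume of $\alpha$ is at most $CN^{-4}a^m$. Therefore
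\[
\rsys(\alpha)\geq a^3N^4/C=N^{1/2}/C.
\]

\medskip\noindent
\textsc{Rotation and index.} By additivity and (c), a closed orbit of Hamiltonian period $t$ satisfies
\begin{equation}\label{mean2}
\Bigl|\hat\mu-\frac{2mt}{a}\Bigr|\leq Ct.
\end{equation}
Combining \eqref{Tt}, \eqref{tmin2} and \eqref{mean2}, we obtain
\[
\bigl|T_{\min}(\alpha)\,\rot(\gamma)-m\bigr|\leq C/N
\]
for every closed Reeb orbit $\gamma$. So $s(\alpha)$ and $S(\alpha)$ tend to $m=n-3$ as $N\to+\infty$.

It remains to bound the Conley--Zehnder index. If $t\geq2na$, then for large $N$ the inequalities \eqref{mumuhat} and \eqref{mean2} give
\[
\mu\geq\frac{mt}{a}-(n-1)\geq n+1.
\]
Now suppose that $t<2na$. For large $N$ this is less than $1/(16N)$. So by (b), the $M$-component of the orbit is a critical point $z$ of $h$. Then $w\neq0$ and $t=ka$ for an integer $k\geq1$.

Along this orbit, the contact structure is identified with the quotient of the tangent space of the level by the flow direction, that is, with $T_zM\oplus(\C w)^\perp$. Trivialize it by a constant frame on $T_zM$ and by a frame on $(\C w)^\perp$ which rotates with $w$. In this trivialization the linearized flow is the sum of the linearized flow of $X_h$ at $z$ and the constant path in $\Sp(2m-2)$. Together with $w$ itself, the rotating frame forms a frame of $\C^m$ whose determinant winds $mk$ times. So passing to the given framing adds $2mk$ to the index, and (d) yields
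\[
\mu\geq0-(m-1)+2mk\geq m+1=n-2.
\]
Taking $N$ large proves Theorem \ref{thmB}. \qed

\end{document}
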